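\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\htop}{h_{top}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\deffont}[1]{\textbf{#1}}

\title[Tree maps which are $m$-fold off a small set]{Topological Entropy of Tree Maps which are $m$-fold off a Set of Small Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobok and Nitecki proved that a continuous tree map has entropy at least $\log m$ if every point has at least two preimages and every point outside a countable set has at least $m$. We replace the countable set by any set of entropy less than $\log 2$, and this constant is best possible. The preimages may even be counted under an iterate which depends on the point. With a smaller constant, also sharp, the requirement of two preimages need only be met at one point of each periodic orbit of a surjective map. We give a version for graphs, and show that the theorem fails on every nondegenerate Peano continuum other than a tree.
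\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with bounding the topological entropy $\htop(f)$ of a map $f\colon X\to X$ from below by counting preimages, and with the question of how many points can be left out of the count. All maps are continuous, all spaces are compact metric, and trees and graphs are finite.

Say that $f$ is \deffont{$m$-fold} on $Y\subset X$ if $\card f^{-1}(y)\geq m$ for all $y\in Y$, and simply $m$-fold when $Y=X$. The estimate
\begin{equation}\label{eqn:main}
\htop(f)\geq\log m
\end{equation}
holds for $C^1$ maps of compact manifolds which are $m$-fold on their regular values, by an argument of Misiurewicz and Przytycki \cite{MP}. Answering a question of Coven, Bobok \cite{B1} proved it for $m=2$ and continuous $2$-fold maps of the interval. He then proved it for all $m$, for $2$-fold interval maps which are $m$-fold on a cocountable set \cite{B2}. Bobok and Nitecki extended this to the circle, under the additional assumption $\inf_y\diam f^{-1}(y)>0$ \cite{BN1}, and to trees, with no additional assumption \cite{BN2}. Smallness in the sense of category cannot replace countability: \cite{BN2} contains a counterexample whose exceptional set is closed and nowhere dense (see also \cite{BS}).

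We measure the exceptional set dynamically instead. The \deffont{entropy} of a Borel set $E\subset X$ is
$$\ent(E):=\sup\{h_\mu(f)\ :\ \mu\text{ is an ergodic invariant probability, }\mu(E)>0\},$$
with $\sup\emptyset=0$. Countable sets have entropy zero, since an ergodic measure with an atom lives on a periodic orbit. Also, $\ent(E)$ is at most the entropy of $E$ in the sense of Bowen \cite{Bow}, so the hypotheses below can be checked using that notion. For real $s>1$, put
$$E_s:=\{y\in X\ :\ \card f^{-n}(y)<s^n\text{ for \emph{every} }n\geq1\}.$$
This is a Borel set, as each set $\{y:\card f^{-n}(y)\geq r\}$ is an $F_\sigma$. If $f$ is $m$-fold outside $E$, then $E_m\subset E$. Finally, an \deffont{exceptional cycle} is a periodic orbit $P$ with $f^{-1}(P)=P$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a tree with $e$ endpoints, and let $f\colon T\to T$ be a surjection with no exceptional cycle. Then $\htop(f)\geq\frac1e\log2$. Moreover, for real $s>1$ we have
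$$\htop(f)\geq\log s$$
in each of the following cases:
\begin{enumerate}
\item $\ent(E_s)<\frac1e\log 2$;
\item $f$ is $k$-fold on a cocountable set, $k\geq2$, and $\ent(E_s)<\log k$.
\end{enumerate}
\end{theorem}

A $2$-fold map is surjective and has no exceptional cycle. So case (2) contains the statement that \emph{a $2$-fold tree map which is $m$-fold outside a set of entropy less than $\log 2$ satisfies \eqref{eqn:main}}. The main theorem of \cite{BN2} is the special case in which that set is countable. The bound $\frac1e\log2$ was known for transitive tree maps, by work of Alsed\`a, Baldwin, Llibre and Misiurewicz \cite{ABLM}. The hypothesis on exceptional cycles cannot be omitted, because there are interval maps of zero entropy which are $2$-fold except at one point \cite{BN1}.

The same method extends the circle theorem of \cite{BN1} to graphs. The assumption on diameters is then needed only near periodic points.

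\begin{theorem}\label{thm:graph}
Let $f$ be a surjective graph map which is $k$-fold on a cocountable set, $k\geq2$. Suppose every periodic point has a neighborhood $U$ with $\inf_{y\in U}\diam f^{-n}(y)>0$ for some $n$. If $\ent(E_s)<\log k$, then $\htop(f)\geq\log s$.
\end{theorem}

Without such an assumption, one cannot go beyond trees among Peano (that is, locally connected) continua. For the circle, $m$-fold maps of zero entropy were found in \cite{BN1}.

\begin{theorem}\label{thm:peano}
Every nondegenerate Peano continuum other than a tree has a self-map of zero entropy under which each point has infinitely many preimages.
\end{theorem}

The proofs do not use the results or the shift systems of \cite{B1,B2,BN1,BN2}. In \S\ref{sec:backward} we attach to any surjection a \emph{branching rate} $b(f)\leq\htop(f)$, and prove that if it is positive, then the set of points at which backward orbits cannot robustly branch at a given faster rate has entropy at least $b(f)$. In \S\ref{sec:graphs} we deduce that on a graph, $\ent(E_s)<b(f)$ forces $b(f)\geq\log s$. In \S\ref{sec:trees} we find a completely invariant union of subtrees on which the branching rate is positive. Theorem \ref{thm:main} follows in \S\ref{sec:main} by repeated use of the implication just stated. Theorem \ref{thm:peano} is proved in \S\ref{sec:peano}.

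We first show that neither strict inequality in Theorem \ref{thm:main} can be made weak, by adapting the example in \cite[Proposition 1.2]{BN2}. Here and in \S\ref{sec:peano}, $\varphi\colon[0,1]\to[0,1]$ is a map which fixes $0$ and $1$ and takes every value infinitely often, such as the first coordinate of a square-filling curve from $(0,0)$ to $(1,1)$.

\begin{prop}\label{prop:example}
For $k\geq2$ and $l\geq1$, the star with $l$ arms has a self-map $f$ such that
\begin{enumerate}
\item $f^l$ is $k$-fold, so that $f$ is onto and has no exceptional cycle;
\item every point outside a Cantor set $K$ has infinitely many preimages;
\item $\htop(f)=\ent(K)=\frac1l\log k$.
\end{enumerate}
\end{prop}

Since $E_s\subset K$ for all $s$, the choice $k=2$, $l=e$ shows that case (1) of the theorem is sharp, and the choice $l=1$ does the same for case (2).

\begin{proof}
Cut $[0,1]$ into $2k-1$ equal closed intervals. Let $g$ map the odd-numbered ones affinely onto $[0,1]$, with alternating orientations and $g(0)=0$, and be constant on the others. The points whose orbits stay in the odd-numbered intervals form a Cantor set $C\ni 0,1$, on which $g$ is conjugate to the full $k$-shift. Let $\psi$ be the identity on $C$ and a rescaled copy of $\varphi$ on the closure of each gap of $C$. Form the star from $[0,1]\times\{1,\dots,l\}$ by identifying the points $(0,i)$, and set
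$$f(x,i)=(\psi(x),i+1)\quad(i<l),\qquad f(x,l)=(g(\psi(x)),1).$$
Let $K$ be the union of the $l$ copies of $C$. Then (1) and (2) are clear. Since $g$ takes each closed gap either to a point of $C$ or onto a closed gap $2k-1$ times as long, every $f$-orbit enters the invariant set $K$. So all invariant measures are carried by $K$, and (3) follows from the variational principle.
\end{proof}

\section{Entropy via Backward Orbits}\label{sec:backward}

In this section $f$ is any surjection of a compact metric space $(X,d)$. A set is \deffont{$\delta$-separated} if its points are at mutual distances at least $\delta$.

\begin{definition}
Let $r_n(\delta)$ be the largest integer $r$ such that, for \emph{every} $y\in X$, the set $f^{-n}(y)$ has a $\delta$-separated subset with $r$ points. The \deffont{branching rate} of $f$ is
$$b(f):=\sup_{n\geq1,\ \delta>0}\frac1n\log r_n(\delta)\in[0,\infty].$$
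A set $A\subset X$ is \deffont{split} if $\inf_{y\in A}\diam f^{-n}(y)>0$ for some $n\geq1$.
\end{definition}

The branching rate resembles Hurley's pointwise preimage entropy \cite{H}, with a minimum over $y$ in place of a maximum. The first part of the next lemma is the counting argument of \cite{MP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $b(f)\leq\htop(f)$.
\item A finite union of split sets is split, and $b(f)>0$ if and only if $X$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
Pulling a point back $j$ times by $f^n$ produces $r_n(\delta)^j$ points, any two of which are at distance at least $\delta$ at some time less than $j$ under $f^n$. Hence $n\htop(f)\geq\log r_n(\delta)$.

For $n'\geq n$, the uniformly continuous map $f^{n'-n}$ takes $f^{-n'}(y)$ onto $f^{-n}(y)$. So if $n$ witnesses that $A$ is split, so does every larger integer. This gives the statement on unions, and the last statement is immediate from the definitions.
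\end{proof}

The following notion is modeled on the $m$-regular values of \cite{BN1,BN2}.

\begin{definition}
Let $s>1$. A point $y$ is \deffont{$s$-regular} if for some $n\geq1$ there are at least $s^n$ pairwise disjoint compact sets whose images under $f^n$ are all neighborhoods of $y$. The closed set of points which are not $s$-regular is denoted $K_s$.
\end{definition}

\begin{theorem}\label{thm:abstract}
If $0<b(f)<\log s$, then $\ent(K_s)\geq b(f)$.
\end{theorem}

We will need a lower bound for the entropy of a measure. It is a form of the standard fact that entropy dominates the conditional entropy of a point given its image (the folding entropy of \cite{R}). Write $|\nu|$ for the mass of a measure $\nu$, and for $\bx=(x_1,\dots,x_r)\in X^r$ put $q_\bx:=\frac1r\sum_i\delta_{x_i}$.

\begin{lemma}\label{lem:folding}
Let $\nu\neq0$ be a finite invariant measure on $X$. Let $\rho$ be a finite measure on $X^r$, carried by tuples of distinct points with a common image under $f^n$. If
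$$\sum_{i=0}^{n-1}\int f^i_*q_\bx\,d\rho(\bx)\leq\nu,$$
then $|\nu|\,h_{\nu/|\nu|}(f)\geq|\rho|\log r$.
\end{lemma}

\begin{proof}
For finite Borel partitions $\xi,\zeta$ and a finite measure $\lambda$, set
$$H_\lambda(\xi\mid\zeta):=\sum_{A\in\xi,\,B\in\zeta}\lambda(A\cap B)\log\frac{\lambda(B)}{\lambda(A\cap B)}.$$
This is a nonnegative, continuous, concave and positively homogeneous function of the numbers $\lambda(A\cap B)$. It is therefore superadditive and monotone in $\lambda$. For a finitely supported probability $q$, let $H(q)$ be the Shannon entropy of its weights. For any finite partition $\eta$,
$$H_q(\xi\mid f^{-1}\eta)\geq H_q(\xi)-H_{f_*q}(\eta)\geq H_q(\xi)-H(f_*q).$$
So Jensen's inequality gives
$$H_\nu(\xi\mid f^{-1}\eta)\geq\sum_{i=0}^{n-1}\int\big[H_{f^i_*q_\bx}(\xi)-H(f^{i+1}_*q_\bx)\big]\,d\rho(\bx).$$
Take $\eta=\bigvee_{t=0}^{j}f^{-t}\xi$ and let $j\to\infty$. The left side tends to $|\nu|\,h_{\nu/|\nu|}(f,\xi)$, which is at most $|\nu|\,h_{\nu/|\nu|}(f)$. Now let the mesh of $\xi$ tend to zero. Then $H_{f^i_*q_\bx}(\xi)\to H(f^i_*q_\bx)$ boundedly, and the limit of the right side telescopes to
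$$\int\big[H(q_\bx)-H(f^n_*q_\bx)\big]\,d\rho(\bx)=|\rho|\log r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Write $b=b(f)$ and $K=K_s$. Fix $n$ and $\delta$ with $r:=r_n(\delta)\geq2$, and put $a:=\frac1n\log r\leq b$. We will prove
\begin{equation}\label{eqn:goal}
\ent(K)\geq\theta a,\qquad\text{where }\theta:=\frac{\log s-b}{\log s-a}>0.
\end{equation}
Since $a$ can be taken arbitrarily near $b$, this suffices. The idea is to follow a random backward orbit which branches at rate $\log s$ away from $K$ and at rate $a$ near $K$. The overall rate cannot exceed $b$ for all starting points, so for some starting point most of the branching is of the second kind.

\emph{Step 1: the moves.} Fix $j\geq1$, and let $V_j$ be the open $\frac1j$-neighborhood of $K$ (empty if $K$ is). We assign to each $y\in X$ a duration $n(y)\geq1$ and a finite set $S(y)\subset f^{-n(y)}(y)$.
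\begin{itemize}
\item If $y\in V_j$, let $n(y)=n$ and let $S(y)$ be a $\delta$-separated set of $r$ points, listed in some order. We call this a \deffont{reserve move}.
\item The compact set $X\setminus V_j$ consists of $s$-regular points, so it is covered by finitely many open sets on each of which a single family of compact sets witnesses regularity. Hence there are an integer $\ell_j\geq n$ and $\delta_j\in(0,\delta]$ such that for $y\notin V_j$ we can take $n(y)\leq\ell_j$ and $S(y)$ a $\delta_j$-separated set of at least $s^{n(y)}$ points. We call this a \deffont{regular move}.
\end{itemize}

Let $L=j\ell_j$. Given $y_0$, construct a random sequence $y_0,y_1,\dots,y_L$ with $f(y_{t+1})=y_t$ as follows. Suppose it has been constructed up to time $\tau$. If $\tau+n(y_\tau)\leq L$, choose $y_{\tau+n(y_\tau)}$ uniformly from $S(y_\tau)$, fill in the intermediate terms by applying $f$, and repeat. Otherwise, complete the sequence by some fixed choice of preimages. There are only finitely many outcomes, so no question of measurability arises.

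\emph{Step 2: reserve moves are frequent.} Two different outcomes agree until the start of some move, and finish that move at least $\delta_j$ apart. By uniform continuity of $f,\dots,f^L$, their final terms $y_L$ are at least $\varepsilon$ apart, where $\varepsilon>0$ does not depend on $y_0$. Since $r_L(\varepsilon)\leq\exp(bL)$, we can choose $y_0$ so that there are at most $\exp(bL)$ outcomes. Fix such a $y_0$.

Let $u$ and $v$ be the total durations of the reserve moves and of the regular moves in an outcome. Then $u+v\geq L-\ell_j$, and the outcome has probability at most $\exp(-au-v\log s)$. The Shannon entropy of the outcome is at most the logarithm of the number of outcomes, so
$$a\,\Ex u+(L-\ell_j-\Ex u)\log s\leq bL.$$
Equivalently,
\begin{equation}\label{eqn:frequent}
\frac{\Ex u}{L}\geq\theta-\frac{\log s}{j(\log s-a)}.
\end{equation}

\emph{Step 3: passage to the limit.} Define measures on $X$ and on $X^r$ by
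$$\mu_j:=\frac1L\,\Ex\sum_{t=1}^{L}\delta_{y_t},\qquad\rho_j:=\frac1L\,\Ex\sum_\tau\delta_{S(y_\tau)},$$
where $\tau$ runs over the starting times of reserve moves and $S(y_\tau)$ is regarded as a point of $X^r$. Then $|\rho_j|=\Ex u/(nL)\leq1$, and $f_*\mu_j-\mu_j$ has norm at most $2/L$. Given the sequence up to the start $\tau$ of a reserve move, with $S(y_\tau)=\bx$, the point $y_{\tau+n-i}$ has distribution $f^i_*q_\bx$ for $0\leq i<n$. Different moves occupy disjoint sets of times $\{\tau+1,\dots,\tau+n\}$, so
\begin{equation}\label{eqn:dominate}
\sum_{i=0}^{n-1}\int f^i_*q_\bx\,d\rho_j(\bx)\leq\mu_j.
\end{equation}

Let $j\to\infty$ along a subsequence for which $\mu_j\to\mu$ and $\rho_j\to\rho$ weakly. Then $\mu$ is an invariant probability, and $|\rho|\geq\theta/n$ by \eqref{eqn:frequent}. Testing against nonnegative continuous functions shows that \eqref{eqn:dominate} holds for $\rho$ and $\mu$. Moreover, $\rho$ is carried by $\delta$-separated tuples whose coordinates have a common image under $f^n$, and this image lies in $K$.

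Put $Z:=\bigcup_{i\geq0}f^{-i}(K)$. Since $f^{-1}(Z)\subset Z$, the restriction $\nu$ of $\mu$ to $Z$ is invariant. For $\rho$-almost every $\bx$, the measures $f^i_*q_\bx$, $0\leq i<n$, are carried by $Z$. So \eqref{eqn:dominate} holds for $\rho$ and $\nu$. In particular $0<|\nu|\leq1$, and Lemma \ref{lem:folding} gives
$$h_{\nu/|\nu|}(f)\geq|\rho|\log r\geq\theta a.$$
Almost every ergodic component of $\nu/|\nu|$ gives full measure to $Z$, and hence positive measure to $K$. The entropy of a measure is the average of the entropies of its ergodic components \cite[Theorem 8.4]{W}. Thus $h_{\nu/|\nu|}(f)\leq\ent(K)$, which proves \eqref{eqn:goal}.
\end{proof}

\section{Graphs}\label{sec:graphs}

A \deffont{graph} is a finite union of arcs which meet only at their endpoints. We do not require it to be connected. On a graph, regularity is automatic outside a countable set.

\begin{lemma}\label{lem:regular}
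For a surjective graph map, $K_s\setminus E_s$ is countable.
\end{lemma}

\begin{proof}
A connected subset of a graph meets each edge in at most two intervals, so it has finite boundary. Take a countable base of connected open sets, and let $C$ be the union of the boundaries of the sets $f^n(U)$, for $n\geq1$ and $U$ in the base. Then $C$ is countable. If $y\notin C$ and $f^n(x)=y$, then $f^n$ takes every neighborhood of $x$ onto a neighborhood of $y$. If in addition $y\notin E_s$, then for some $n$ we can choose at least $s^n$ points of $f^{-n}(y)$ with pairwise disjoint compact neighborhoods. So $y$ is $s$-regular.
\end{proof}

\begin{prop}\label{prop:bootstrap}
Let $f$ be a surjective graph map and $s>1$. If $\ent(E_s)<b(f)$, then $b(f)\geq\log s$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:regular}, $0\leq\ent(K_s)\leq\ent(E_s)<b(f)$. Theorem \ref{thm:abstract} now rules out $b(f)<\log s$.
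\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $A$ be the closed set of points with no split neighborhood. A $k$-regular point has a split neighborhood, so $A\subset K_k$. Since $E_k$ is countable, so is $A$, by Lemma \ref{lem:regular}.

We claim that $A\subset f(A)$. Given $y\in A$, for each $j$ there are points $y'$ arbitrarily near $y$ with $\diam f^{-j}(y')$ arbitrarily small. By uniform continuity we can thus find $y_j\to y$ with $\diam f^{-n}(y_j)<1/j$ for all $n\leq j$. Choose $x_j\in f^{-1}(y_j)$, and let $x$ be a limit of a subsequence of the $x_j$. Then $f(x)=y$, and $x\in A$ because $f^{-n}(x_j)\subset f^{-(n+1)}(y_j)$.

If $A$ were nonempty, it would therefore contain a backward orbit. The subsequential limits of that orbit would form a nonempty compact invariant subset of $A$, and this would contain a minimal set. A countable minimal set is a periodic orbit, and by hypothesis $A$ contains none. So $A=\emptyset$, and $b(f)>0$ by compactness and Lemma \ref{lem:basic}.

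Now $\ent(E_k)=0<b(f)$, so Proposition \ref{prop:bootstrap} gives $b(f)\geq\log k>\ent(E_s)$. A second application gives $\htop(f)\geq b(f)\geq\log s$.
\end{proof}

A graph map is \deffont{exact} if every arc is mapped onto the whole graph by some iterate. For such maps, any set of less than full entropy can be left out of the count.

\begin{corollary}
If $f$ is an exact graph map and $\log s>\htop(f)$, then $\ent(E_s)=\htop(f)$.
\end{corollary}

\begin{proof}
Let $0<a<\htop(f)$. By the horseshoe theorem of Llibre and Misiurewicz \cite{LM}, there are $n\geq1$, an arc $J$, and $r\geq\exp(an)$ pairwise disjoint subarcs of $J$, each mapped onto $J$ by $f^n$. (To pass from disjoint interiors to disjoint arcs, take an iterate and discard every other arc.) Choose $l$ so that $f^l(J)$ is the whole graph. For each $j$ there are then $r^j$ disjoint compact sets which $f^{nj+l}$ maps onto the graph. Letting $j\to\infty$ gives $b(f)\geq a$. So $b(f)=\htop(f)<\log s$, and Proposition \ref{prop:bootstrap} gives $\ent(E_s)\geq\htop(f)$. The reverse inequality follows from the variational principle.
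\end{proof}

\section{Trees}\label{sec:trees}

A \deffont{tree} is a connected graph containing no circle. In this section $T$ is a tree with $e\geq2$ endpoints and $f\colon T\to T$ is surjective. The components of $T\setminus\{x\}$ are the \deffont{branches} at $x$, and their number is the \deffont{valence} of $x$. All but finitely many points have valence two. A \deffont{subtree} is a nonempty closed connected subset, possibly a point, and it is \deffont{proper} if it is not $T$. We write $[x,y]$ for the arc joining $x$ and $y$. It is contained in every connected set containing these two points.

\subsection{Halves}

A \deffont{half} of $T$ is a set $A$ such that $A$ and $T\setminus A$ are both nonempty and connected. Every component of the complement of a subtree is a half; in particular, so is every branch. Each half contains an endpoint of $T$, since a connected set containing all the endpoints is $T$.

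\begin{lemma}\label{lem:halves}
In any list of $e+1$ halves, one is contained in another.
\end{lemma}

\begin{proof}
For two halves $A,A'$, one of the sets $A\cap A'$, $A\setminus A'$, $T\setminus(A\cup A')$, $A'\setminus A$ is empty. Otherwise, pick points $x_1,x_2,x_3,x_4$ from them in this order. The arc $[x_1,x_2]\subset A$ misses $[x_3,x_4]\subset T\setminus A$, so it is covered by $[x_2,x_3]\subset T\setminus A'$ and $[x_4,x_1]\subset A'$. These are disjoint closed sets which both meet it, contradicting its connectedness.

Suppose now that no two halves in the list are nested. Then any two of them are disjoint or have union $T$. We cannot have $A\cap A'=\emptyset$ and $A\cup A''=T$ for three members of the list, since this would give $A'\subset A''$. It follows that either all pairs are disjoint or all pairs have union $T$. Taking complements in the second case, we obtain $e+1$ disjoint halves. Each contains an endpoint, which is impossible.
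\end{proof}

We will twice use the following observation. If $B'\subset B$ are branches at \emph{different} points $x'$ and $x$, then
\begin{equation}\label{eqn:nested}
\overline{B'}\subset B,
\end{equation}
because $\overline{B'}=B'\cup\{x'\}$ is contained in $\overline B=B\cup\{x\}$.

\begin{prop}\label{prop:single}
The set $A:=\{y:\card f^{-e}(y)=1\}$ has entropy zero.
\end{prop}

\begin{proof}
Otherwise $\mu(A)>0$ for some nonatomic ergodic measure $\mu$. Almost every point is nonperiodic, has valence two, and is recurrent under every iterate of $f$. So there is $x\in f^{-e}(A)$ such that all the points $x_i:=f^i(x)$, $0\leq i\leq e$, have these properties. In particular they are distinct.

Since $f$ is onto and $f^{-e}(x_e)=\{x\}$, we have $f^{-1}(x_{i+1})=\{x_i\}$ for $i<e$. Thus $f$ maps $T\setminus\{x_i\}$ onto $T\setminus\{x_{i+1}\}$, and we can label the two branches at $x_i$ as $B_i,B_i'$ so that $f(B_i)=B_{i+1}$ and $f(B_i')=B'_{i+1}$. By Lemma \ref{lem:halves}, there are $i<j$ with $B_j\subset B_i$ or $B_i\subset B_j$. In the second case $B_j'\subset B_i'$, so by symmetry we may assume the first. By \eqref{eqn:nested},
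$$f^{j-i}(\overline{B_i})=\overline{B_j}\subset B_i.$$
Hence all images of $x_i$ under positive powers of $f^{j-i}$ lie in the compact set $\overline{B_j}$, which does not contain $x_i$. This contradicts recurrence.
\end{proof}

\subsection{Saturated Subtrees}

Call $A\subset T$ \deffont{saturated} if $f^{-n}(A)=A$ for some $n\geq1$. In that case surjectivity gives $f(A)=f^{-(n-1)}(A)$. It follows that $A\mapsto f(A)$ is a bijection of the family of saturated sets, with inverse $A\mapsto f^{-1}(A)$, under which every saturated set is periodic. This bijection preserves inclusions, complements, compactness and connectedness. So it permutes the saturated halves, and it permutes the saturated subtrees.

\begin{lemma}\label{lem:period}
Let $N=e!$. Every saturated subtree $S$ satisfies $f^{-N}(S)=S$.
\end{lemma}

\begin{proof}
First let $A$ be a saturated half. By Lemma \ref{lem:halves}, two of the halves $A,f(A),\dots,f^e(A)$ are nested, say $f^i(A)$ and $f^{i+p}(A)$ with $1\leq p\leq e$. The sequence $f^{i+jp}(A)$, $j\geq0$, is monotone and periodic, hence constant. Therefore $f^p(A)=A$, and so $f^{-N}(A)=A$.

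Now suppose $f^{-n}(S)=S$. The components of $T\setminus S$ are disjoint halves, so there are finitely many. Since $f^n$ maps $T\setminus S$ onto itself, it permutes them, and so each of them is saturated. Apply the first paragraph to each one.
\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose $T$ has no proper saturated subtree. Then for every branch $B$, at any point, some set $f^{-n}(B)$ has at least two boundary points.
\end{lemma}

\begin{proof}
Suppose not. Each set $U_n:=f^{-n}(B)$ is open, nonempty and different from $T$. It therefore has exactly one boundary point $x_n$, and is a union of branches at $x_n$. Its complement is a proper subtree, and so is not saturated. Hence the sets $U_n$ are pairwise distinct. There are only finitely many unions of branches at points of valence other than two, so there is $l$ such that $x_n$ has valence two for all $n\geq l$.

Let $H_0\subset U_l$ be a branch at $x_l$, and put $H_n:=f^{-n}(H_0)$. This set is nonempty, and is open and relatively closed in $U_{l+n}$, so it is a union of branches at $x_{l+n}$. Its complement is mapped by $f^n$ onto $T\setminus H_0$, and so has more than one point. Thus $H_n$ is exactly one of the two branches at $x_{l+n}$. By Lemma \ref{lem:halves}, $H_i$ and $H_{i+p}$ are nested for some $i\geq0$ and $p\geq1$.

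If $H_i\subset H_{i+p}$, then the subtrees $T\setminus H_{i+jp}$, $j\geq0$, decrease. Their intersection $W$ is a proper subtree with $f^{-p}(W)=W$.

If $H_{i+p}\subsetneq H_i$, then these are branches at different points, and $\overline{H_{i+p}}\subset H_i$ by \eqref{eqn:nested}. Taking preimages gives $\overline{H_{i+(j+1)p}}\subset H_{i+jp}$ for all $j\geq0$. So
$$W:=\bigcap_{j\geq0}H_{i+jp}=\bigcap_{j\geq0}\overline{H_{i+jp}}$$
is again a proper subtree with $f^{-p}(W)=W$.

Both cases contradict the hypothesis.
\end{proof}

\begin{lemma}\label{lem:split}
If $T$ has no proper saturated subtree, then $T$ is split.
\end{lemma}

\begin{proof}
Let $B$ be a branch at $y$. By Lemma \ref{lem:boundary}, some set $f^{-n}(B)$ has two boundary points $x\neq x'$, and $f^n$ maps both of them to $y$. Take disjoint compact connected neighborhoods $D,D'$ of $x,x'$. Both $f^n(D)$ and $f^n(D')$ are connected, contain $y$ and meet $B$. So they contain a common arc $[y,z]$ with $z\in B$. For $y'$ in this arc we have $\diam f^{-n}(y')\geq\dist(D,D')$, so the arc is split. Taking one such arc for each branch at $y$, we obtain a split neighborhood of $y$ by Lemma \ref{lem:basic}. Finitely many such neighborhoods cover $T$.
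\end{proof}

\begin{prop}\label{prop:forest}
If $f$ has no exceptional cycle, then there is a nonempty graph $F\subset T$ with $f^{-1}(F)=F=f(F)$ and $b(f|F)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:period}, the saturated subtrees are exactly the subtrees $S$ with $f^{-N}(S)=S$. This family contains $T$ and is closed under intersections of chains, so it has a minimal member $S_0$. The sets $S_i:=f^i(S_0)$ are also minimal saturated subtrees, and $S_N=S_0$. Put
$$F:=S_0\cup\dots\cup S_{N-1},$$
so that $f^{-1}(F)=F=f(F)$. If some $S_i$ were a point, $F$ would be an exceptional cycle. So each $S_i$ is a tree, and $F$ is a graph.

The map $f^N|S_i$ is a surjection of $S_i$. Since $f^{-N}(S_i)=S_i$, any set which is saturated for this map is saturated for $f$. By minimality, Lemma \ref{lem:split} applies to $f^N|S_i$. Hence each $S_i$ is split for $f|F$, and Lemma \ref{lem:basic} gives $b(f|F)>0$.
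\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Let $f$ be as in Theorem \ref{thm:main}. Take $F$ from Proposition \ref{prop:forest}, and put $\beta:=b(f|F)$. By Lemma \ref{lem:basic},
$$0<\beta\leq\htop(f|F)\leq\htop(f).$$
Points of $F$ have the same preimages under $f|F$ as under $f$. So for each $t>1$, the set $E_t$ of the map $f|F$ is $E_t\cap F$, and its entropy is at most $\ent(E_t)$. Proposition \ref{prop:bootstrap} therefore gives
\begin{equation}\label{eqn:bootstrap}
\ent(E_t)<\beta\quad\Longrightarrow\quad\beta\geq\log t.
\end{equation}

First take $t=2^{1/e}$. A point of $E_t$ has only one preimage under $f^e$, so $\ent(E_t)=0$ by Proposition \ref{prop:single}. Hence
$$\htop(f)\geq\beta\geq\tfrac1e\log2.$$
In case (1) it follows that $\ent(E_s)<\beta$.

In case (2) the set $E_k$ is countable, so \eqref{eqn:bootstrap} with $t=k$ gives $\beta\geq\log k$. Again it follows that $\ent(E_s)<\beta$.

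In either case, \eqref{eqn:bootstrap} with $t=s$ now gives $\htop(f)\geq\beta\geq\log s$. \qed

\section{Other Peano Continua}\label{sec:peano}

We use three standard facts \cite[Chapters 8 and 9]{N}. Every Peano continuum is a continuous image of $[0,1]$. Every Peano continuum is arcwise connected and locally arcwise connected. Finally, a nondegenerate continuum in which every point has finite order, and all but finitely many points have order at most two, is a graph.

\begin{proof}[Proof of Theorem \ref{thm:peano}]
Let $X$ be the continuum. We construct a map $f$ with infinite fibers under which every orbit lands on a single fixed point $p$. The only invariant probability is then $\delta_p$, so $\htop(f)=0$. Let $\varphi$ be as in \S\ref{sec:intro}.

\emph{Case 1: $X$ is a graph.} Choose an arc $J$, with endpoints $q$ and $p$, interior to an edge which lies on a circle. Removing the interior of $J$ leaves a connected graph $Y$. Let $w\colon[0,\infty]\to X$ map $[0,1]$ onto $Y$ and $[1,\infty]$ homeomorphically onto $J$, with $w(0)=w(\infty)=p$ and $w(1)=q$. Define $f=p$ on $Y$, and
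$$f(w(i+t))=w(i-1+\varphi(t))\qquad(i=1,2,\dots;\ 0\leq t\leq1).$$
This map is continuous, and it has infinite fibers because $w([0,\infty))=X$. Every orbit enters $Y$ and then lands on $p$.

\emph{Case 2: $X$ is not a graph.} By a \emph{star at $p$} we mean the union of $\{p\}$ and finitely many arcs which end at $p$ and are otherwise disjoint. If every point $p$ had a star at $p$ as a neighborhood, then compactness and the third fact above would make $X$ a graph. Fix a point $p$ with no such neighborhood.

Take a surjection $w\colon[0,1]\to X$, and write $w^{-1}(X\setminus\{p\})$ as the union of a sequence of compact intervals which is locally finite in this set. Their images $Q_1,Q_2,\dots$ have union $X\setminus\{p\}$, and each neighborhood of $p$ contains all but finitely many of them. Choose arcs $\gamma_n$ from a point of $Q_n$ to $p$, with $\diam\gamma_n\to0$.

We inductively replace $\gamma_n$ by a path $\alpha_n$ with the same ends, so that
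$$A_n:=\{p\}\cup\alpha_1\cup\dots\cup\alpha_n$$
coincides near $p$ with a star at $p$. If $p$ is isolated in $\gamma_n\cap A_{n-1}$, take $\alpha_n=\gamma_n$, which adds one arm to the star. Otherwise, choose $z\neq p$ in $\gamma_n\cap A_{n-1}$ so near $p$ that it is joined to $p$ by an arc in $A_{n-1}$ of diameter less than $1/n$. Let $\alpha_n$ follow $\gamma_n$ as far as $z$, and then follow this arc. In this case $A_n$ coincides with $A_{n-1}$ near $p$.

The sets $P_n:=Q_n\cup\alpha_n$ cover $X$, and $\diam P_n\to0$. Each is the image of a path $w_n\colon[0,1]\to X$ with $w_n(0)=p$. The compact set $P_1\cup\dots\cup P_n$ coincides with a star near $p$, so it is not a neighborhood of $p$. We can therefore choose, inductively, pairwise disjoint closed balls $D_n$, with centers $z_n$ and radii $\varepsilon_n>0$, such that
$$D_n\cap(P_1\cup\dots\cup P_n)=\emptyset.$$
(The earlier balls miss $p$, so $z_n$ avoids them if it is near enough to $p$.) Define
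$$f(x)=w_n\big(\varphi(1-d(x,z_n)/\varepsilon_n)\big)\quad\text{for }x\in D_n,$$
and $f=p$ outside the balls. Since $\diam P_n\to0$, this is the uniform limit of the continuous maps obtained by using only finitely many of the balls, so $f$ is continuous.

As $X$ is connected and $p\notin D_n$, the function $d(\cdot,z_n)$ takes every value in $[0,\varepsilon_n]$. So each point of $P_n$ has infinitely many preimages in $D_n$. Finally, $f(D_n)=P_n$ misses $D_i$ for all $i\geq n$. Every orbit therefore leaves the union of the balls, and then lands on the fixed point $p$.
\end{proof}

\end{document}
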